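\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\et}{\pmb{\eta}}
\newcommand{\Dir}{\widehat{\mathbf{D}}^{\Theta}_{n,m}}
\newcommand{\App}{\widehat{\mathbf{W}}^{\Theta}_{n,m}}

\title{Short proofs of the metric theorems on inhomogeneous approximations with a fixed matrix}
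\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Moshchevitin and Neckrasov showed how approximations to a transposed matrix $\Theta^\top$ control the measure of the set of shifts $\et$ for which the pair $(\Theta,\et)$ has prescribed uniform or asymptotic approximations. We give short self-contained proofs of their two main theorems, correcting two slips in the printed statements. Parseval's identity takes the place of the geometry of numbers, and one elementary lemma on sets with holes takes the place of both quasi-independence arguments.
\end{abstract}

\section{Introduction}

\subsection{Setup and notation}

Let $\Theta$ be a real $n\times m$ matrix and put $d=m+n$. We write $|\cdot|$ for the supremum norm, in which all distances are measured, $\|\cdot\|$ for the distance to the nearest integer vector, and $\mu$ for Lebesgue measure. The question is how small $\|\Theta\bq-\et\|$ can be for $\bq\in\Z^m$, when $\Theta$ is fixed and $\et\in\R^n$ varies. Our terminology is that of \cite{MN}.

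\begin{definition}
The matrix $\Theta^\top$ is \emph{$f$-approximable} if $\|\Theta^\top\by\|^m\le f(|\by|^n)$ for infinitely many nonzero $\by\in\Z^n$. It is \emph{$f$-Dirichlet} if for each large $U$ some $\by\in\Z^n$ satisfies
$$
\|\Theta^\top\by\|^m\le f(U),\qquad 0<|\by|^n\le U.
$$
\end{definition}

\begin{definition}
A vector $\et\in\R^n$ belongs to $\App[g]$ if $\|\Theta\bq-\et\|^n\le g(|\bq|^m)$ for infinitely many nonzero $\bq\in\Z^m$. It belongs to $\Dir[g]$ if for each large $T$ some $\bq\in\Z^m$ satisfies
\begin{equation}\label{system}
\|\Theta\bq-\et\|^n\le g(T),\qquad 0<|\bq|^m\le T.
\end{equation}
\end{definition}

In what follows $f$ is continuous and strictly decreases to zero, and $g(T)=1/f^{-1}(1/T)$ for large $T$. Thus $g$ also decreases to zero, and
\begin{equation}\label{dual}
f(U)=\frac1T\quad\Longleftrightarrow\quad g(T)=\frac1U .
\end{equation}
For a constant $C$, the symbol $f\circ C$ means the function $U\mapsto f(CU)$.

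If $\Theta^\top\by\notin\Z^m$ for all nonzero $\by\in\Z^n$, then $\Theta^\top$ has an infinite sequence of \emph{best approximations} $\by_\nu\in\Z^n$. Their norms $Y_\nu=|\by_\nu|$ strictly increase, and all we need is the defining property
\begin{equation}\label{best}
\|\Theta^\top\by_\nu\|=\min_{\by\in\Z^n,\ 0<|\by|<Y_{\nu+1}}\|\Theta^\top\by\| .
\end{equation}

\subsection{The results}

Put
$$
\kappa=2^{1-d}(d!)^2,\qquad c=\max\bigl\{1,\sqrt{n/3}\bigr\}.
$$
Note that $c<\kappa$, and that $c=1$ for $n\le3$. The two theorems below carry the same numbers as in \cite{MN}. Their parts (a) go back to Jarn\'{\i}k. The first concerns uniform approximation, and answers a question of Kleinbock and Wadleigh \cite[Section 7.3]{KW}.

\begin{theorem}\label{uniform}
Let $\Theta$ be any real $n\times m$ matrix.
\begin{enumerate}[label=(\alph*)]
\item If $\Theta^\top$ is not $\kappa^m f$-approximable, then $\Dir[c^ng]=\R^n$.
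\item If $\Theta^\top$ is $\left(\frac{\varepsilon}{m}\right)^m\left(f\circ\left(\frac n\varepsilon\right)^n\right)$-approximable for some $0<\varepsilon<\frac14$, then $\Dir[g]$ has measure zero.
\end{enumerate}
\end{theorem}

The second concerns asymptotic approximation.

\begin{theorem}\label{asymptotic}
Let $\Theta$ be any real $n\times m$ matrix.
\begin{enumerate}[label=(\alph*)]
\item If $\Theta^\top$ is not $\kappa^m f$-Dirichlet, then $\App[c^ng]=\R^n$.
\item If $\Theta^\top$ is not $\kappa^m\left(f\circ\frac1\varepsilon\right)$-Dirichlet for some $\varepsilon>0$, then $\App[g]$ has full measure.
\item Let $\lambda$ be a positive continuous non-increasing function such that $\sum_\nu\lambda(Y_\nu^n)^{1/m}<\infty$, and put
$$
\tilde f(U)=\lambda(U)\,f\bigl(U\lambda(U)^{-n/m}\bigr).
$$
If $\Theta^\top$ is $\tilde f$-Dirichlet, then $\App[g]$ has measure zero.
\end{enumerate}
\end{theorem}

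Both parts (b) are exactly as in \cite{MN}. Parts (a) are printed there with $g$, but proved with $\kappa^ng$; our $c^ng$ improves on what is proved. Part (c) is stated above in its general form \cite[Theorem 3.6]{MN}, because the special case printed as \cite[Theorem 1.4(c)]{MN} lacks a factor $\lambda$ and is false. Section \ref{comparison} gives the details.

\medskip

In \cite{MN}, parts (a) are deduced from the transference theorem in Cassels' book \cite[Chapter V, Theorem XVII]{C57}, which depends on the theory of successive minima. Each part (b) has a separate proof, which selects a sparse sequence of scales, estimates pairwise intersections, and applies the Chung--Erd\H{o}s inequality. Neckrasov \cite{N} extended Theorem \ref{uniform} to weights. Kim and Neckrasov \cite{KN1,KN2} have since obtained much finer results under regularity assumptions, including an exact zero--one law and dimension formulae, by counting lattice points through all successive minima. The criteria of Theorem \ref{uniform} are revisited in \cite{KN2}.

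The proofs below quote only Parseval's identity and the convergence case of the Borel--Cantelli lemma. For parts (a), we put probability weights on the integer vectors for which the mean square error of approximation can be computed exactly. For parts (b), we observe that the exceptional set is a countable union of sets which have, at arbitrarily small scales, a hole of fixed relative size in every cube. Different scales never have to be compared.

\medskip

These ideas have a history. The cosine window in Lemma \ref{transference} comes from Ingham's inequality \cite{I}, and combining a window with its derivatives is the standard way to prove that inequality in several variables \cite{BKL,KMPO}. Fourier methods were applied to transference by Banaszczyk \cite{Ba}, and to the quantitative Kronecker theorem by Tur\'an, Chen, and Gonek and Montgomery (see \cite{GM}). Lemma \ref{holes} is an easy case of the classical fact that porous sets are null. Its use in Theorem \ref{asymptotic}(b) is close to Cassels' lemma on rescaling the radii in a limsup set \cite[Lemma 9]{C50}, a principle applied to bad approximability by Beresnevich, Datta, Ghosh and Ward \cite{BDGW}. Koivusalo and Ward \cite{KoW} study badly approximable shifts by means of porosity and transference. Inequality \eqref{scalar} is classical, and we apply it as in \cite{MN}. In particular, the proof of part (c) is the argument of Bugeaud and Laurent \cite{BL} and of \cite{MN}, shortened by a direct choice of the parameter.

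\subsection{Structure of the paper}

{\bf Section \ref{comparison}} compares our formulations with the printed ones and states a version for affine subspaces; the proofs of the two theorems do not depend on it. {\bf Section \ref{measure}} contains the lemma on holes. In {\bf Section \ref{proofs}} we prove the transference lemma and then all the results.

\section{Special cases and variants}\label{comparison}

\subsection{On the constant in Jarn\'{\i}k's theorems}

In \cite{MN} both parts (a) are derived from Theorem 7.1, whose conclusion is $\psi_{\Theta,\et}(t)\,\rho(t/\kappa)\le\kappa$. After the substitution (7.1) of that paper, the $\kappa$ on the right becomes a factor $\kappa^n$ in front of $g$. This factor is omitted in the printed theorems. The later version \cite[Theorem 1.4]{N} has a constant in both inequalities.

Our argument gives the printed form, with no factor, for all $f$ if $n\le3$. It also does so for $n\ge4$ if $Tg(T)$ is non-increasing. Indeed, the only property of $\kappa$ we use is \eqref{constants}, which holds for $3\sqrt m$ as well. Put $K=(\kappa/(3\sqrt m))^m$ and apply parts (a) with $3\sqrt m$ and $Kf$ in place of $\kappa$ and $f$. The hypotheses are unchanged, and the conclusions now hold with $c^ng(KT)$. This is at most $g(T)$, since $K\ge n!\ge c^n$ for $n\ge4$. We do not know whether the factor can be omitted for $n\ge4$ and arbitrary $f$; this is proved neither here nor in \cite{MN}.

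\subsection{On the convergence condition}

Theorem 3.6 of \cite{MN} assumes that $\Theta^\top$ is $F$-Dirichlet and defines a function $\tilde g$ by
$$
\tilde g\bigl(\lambda(U)/F(U)\bigr)=\lambda(U)^{n/m}/U .
$$
In $\R^n$, it asserts that $\App[a\tilde g]$ is null for certain constants $a<1$. If we take $g=\tilde g$, then by \eqref{dual} the displayed relation says that $F=\tilde f$. So Theorem \ref{asymptotic}(c) is this assertion with $a=1$.

For $f(U)=U^{-\gamma}$ we have $\tilde f=\lambda^{1+n\gamma/m}f$. The printed \cite[Theorem 1.4(c)]{MN} has $\lambda^{n\gamma/m}f$ instead. It assumes that for some $\alpha,\beta,\gamma>0$ and large values of the arguments
\begin{gather*}
\lambda(T^\delta)\ge\delta^{-\alpha}\lambda(T)\quad(\delta>1),\qquad
g(CT)\ge C^{-1/\gamma}g(T)\quad(C\text{ large}),\\
g(T)(\log T)^{n\alpha/m}\text{ decreases},\qquad g(T)\le T^{-1/\beta}.
\end{gather*}
Here is a counterexample to that version. Let $m=n=1$ and let $\Theta$ be the golden ratio. Take $\beta=1$, any $0<\gamma<1$ and $1<\alpha<1/\gamma$, and for large $T$ put
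$$
g(T)=\frac1{T\log T},\qquad \lambda(T)=(\log T)^{-\alpha}.
$$
The four conditions hold, and $\sum\lambda(Y_\nu)<\infty$ because the $Y_\nu$ are Fibonacci numbers. Since $\lambda(U)^\gamma f(U)\sim(\log U)^{1-\alpha\gamma}/U$, Dirichlet's theorem shows that $\Theta^\top$ is $\lambda^\gamma f$-Dirichlet. But by Kurzweil's theorem \cite{Ku}, the set $\App[g]$ has full measure for every badly approximable number $\Theta$ and every non-increasing $g$ with $\sum_q g(q)=\infty$.

\subsection{Affine subspaces}

The two measure zero statements are also considered in \cite{MN} on non-exceptional affine subspaces. That notion enters the proofs there through the projections of the vectors $\by_\nu$, so we state our hypotheses directly in those terms.

\begin{proposition}\label{affine}
Let $\mathcal A=\{\mathbf a+L\bs:\bs\in\R^k\}$, where $k\ge1$ and the $n\times k$ matrix $L$ has orthonormal columns.
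\begin{enumerate}[label=(\alph*)]
\item If $|L^\top\by_\nu|\to\infty$, then under the hypothesis of Theorem \ref{uniform}(b) the set $\Dir[g]\cap\mathcal A$ is null in $\mathcal A$.
\item If $\liminf|L^\top\by_\nu|>0$, then under the hypotheses of Theorem \ref{asymptotic}(c) the set $\App[g]\cap\mathcal A$ is null in $\mathcal A$.
\end{enumerate}
\end{proposition}

\section{A lemma about measure}\label{measure}

Call a set $Z\subseteq\R^n$ \emph{$r$-dense} if every point of $\R^n$ is at distance at most $r$ from some point of $Z$.

\begin{lemma}\label{holes}
Let $E\subseteq\R^n$ and $\delta>0$. Suppose that for arbitrarily small $r>0$ there is an $r$-dense set at distance at least $\delta r$ from $E$. Then $\mu(E)=0$.
\end{lemma}

\begin{proof}
The hypothesis passes to subsets and to closures, so we may assume that $E$ is compact. We may also assume $\delta\le1$. Tile $\R^n$ by cubes of side $4r$. The centre of each tile is within $r$ of the dense set, so each tile contains an open cube of side $2\delta r$ which misses $E$. The tiles meeting $E$ lie in the closed $4r$-neighbourhood $E^{(r)}$ of $E$. Hence
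$$
\mu(E)\le\bigl(1-(\delta/2)^n\bigr)\,\mu(E^{(r)}).
$$
As $r\to0$ we have $\mu(E^{(r)})\to\mu(E)<\infty$, and so $\mu(E)=0$.
\end{proof}

\section{Transference. Proofs of the theorems}\label{proofs}

\subsection{Two transference statements}

For $\bq\in\Z^m$ and $\by\in\Z^n$, the identity $\et\cdot\by=\bq\cdot\Theta^\top\by-(\Theta\bq-\et)\cdot\by$ gives
\begin{equation}\label{scalar}
\|\et\cdot\by\|\le m|\bq|\,\|\Theta^\top\by\|+n|\by|\,\|\Theta\bq-\et\| .
\end{equation}
For the opposite direction we need the inequality
\begin{equation}\label{constants}
\frac n{c^2}+\frac{9m}{\kappa^2}\le4 .
\end{equation}
If $d=2$, its left side is $1+\frac94$. If $d\ge3$, it follows from $n/c^2\le3$ and $\kappa\ge d!\ge2d\ge3\sqrt m$.

\begin{lemma}\label{transference}
Let $Y>0$ and $Q\ge\kappa$. Suppose that $\|\Theta^\top\by\|\ge\kappa/Q$ for all $\by\in\Z^n$ with $0<|\by|\le Y$. Then the set
$$
Z_Q=\{\Theta\bq+\bp:\ \bp\in\Z^n,\ \bq\in\Z^m,\ Q/3\le|\bq|\le Q\}
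$$
is $(c/Y)$-dense in $\R^n$.
\end{lemma}

\begin{proof}
Fix $\et\in\R^n$. Put $\bq^*=(2Q/3,0,\dots,0)\in\R^m$ and
$$
\bx(\bk)=(\Theta\bq+\bp-\et,\ \bq-\bq^*)\in\R^d\qquad\text{for }\bk=(\bp,\bq)\in\Z^d .
$$
It suffices to find $\bk$ such that
\begin{equation}\label{goal}
\frac{Y^2}{c^2}\sum_{j\le n}x_j(\bk)^2+\frac9{Q^2}\sum_{j>n}x_j(\bk)^2\le1,
\end{equation}
for then $|\Theta\bq+\bp-\et|\le c/Y$ and $|\bq-\bq^*|\le Q/3$.

Let $B=\prod_{j=1}^d(-l_j/2,l_j/2)$, where $l_j=Y$ for $j\le n$ and $l_j=\kappa/Q$ for $j>n$. The volume-preserving map $S(\bu,\bv)=(\bu,\Theta^\top\bu+\bv)$ sends $B$ injectively into the torus $\R^d/\Z^d$. Indeed, let $(\bu,\bv)$ be a difference of two points of $B$ with $S(\bu,\bv)\in\Z^d$. Then $\bu\in\Z^n$, $|\bu|<Y$ and $\|\Theta^\top\bu\|\le|\bv|<\kappa/Q\le1$. So $\bu=\mathbf 0$ by the hypothesis, and then $\bv=\mathbf 0$.

For $\varphi\in L^2(B)$ write $\widehat\varphi(\bx)=\int_B\varphi(\bt)e^{-2\pi i\bx\cdot\bt}\,d\bt$. We have $\bx(\bk)\cdot\bt=\bk\cdot S\bt-(\et,\bq^*)\cdot\bt$. Thus the numbers $\widehat\varphi(\bx(\bk))$ are the Fourier coefficients of the function on the torus which equals $\varphi(\bt)e^{2\pi i(\et,\bq^*)\cdot\bt}$ at $S\bt$, for $\bt\in B$, and vanishes elsewhere. By Parseval's identity,
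\begin{equation}\label{parseval}
\sum_{\bk\in\Z^d}|\widehat\varphi(\bx(\bk))|^2=\int_B|\varphi|^2 .
\end{equation}

Now take
$$
h(\bt)=\prod_{j=1}^d\sqrt{\frac2{l_j}}\,\cos\frac{\pi t_j}{l_j},\qquad w_\bk=|\widehat h(\bx(\bk))|^2 .
$$
Then $\int_Bh^2=1$ and $\int_B(\partial_jh)^2=\pi^2/l_j^2$. As $h$ vanishes on the boundary of $B$, integration by parts gives $\widehat{\partial_jh}(\bx)=2\pi ix_j\widehat h(\bx)$. Applying \eqref{parseval} to $h$ and to $\partial_jh$, we get
$$
\sum_\bk w_\bk=1,\qquad \sum_\bk w_\bk\,x_j(\bk)^2=\frac1{4l_j^2}\quad(1\le j\le d).
$$
So the mean of the left side of \eqref{goal} with weights $w_\bk$ equals $\frac{n}{4c^2}+\frac{9m}{4\kappa^2}$. By \eqref{constants} this is at most $1$, and therefore \eqref{goal} holds for some $\bk$.
\end{proof}

\subsection{Proof of Theorem \ref{uniform}(a) and Theorem \ref{asymptotic}(a)}

Consider the following condition on $U$:
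\begin{equation}\label{empty}
\|\Theta^\top\by\|^m>\kappa^mf(U)\qquad\text{for all }\by\in\Z^n\text{ with }0<|\by|^n\le U .
\end{equation}
Suppose it holds for a large $U$, and put $T=1/f(U)$, so that $g(T)=1/U$. By Lemma \ref{transference} with $Y=U^{1/n}$ and $Q=T^{1/m}$, for every $\et$ there is $\bq\in\Z^m$ with
\begin{equation}\label{solution}
3^{-m}T\le|\bq|^m\le T,\qquad \|\Theta\bq-\et\|^n\le c^ng(T)\le c^ng(|\bq|^m).
\end{equation}

If $\Theta^\top$ is not $\kappa^mf$-Dirichlet, then \eqref{empty} holds for arbitrarily large $U$. So \eqref{solution} provides arbitrarily large $\bq$, and $\et\in\App[c^ng]$.

If $\Theta^\top$ is not $\kappa^mf$-approximable, then $\|\Theta^\top\by\|^m>\kappa^mf(|\by|^n)$ for all nonzero $\by$ with finitely many exceptions. Each exception has $\|\Theta^\top\by\|>0$, since otherwise all its multiples would be exceptions. As $f$ decreases to zero, \eqref{empty} holds for all large $U$. So \eqref{solution} is solvable for all large $T$, and $\et\in\Dir[c^ng]$. \qed

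\subsection{Proof of Theorem \ref{uniform}(b)}\label{uniformproof}

The set $\Dir[g]$ is the union, over large integers $N$, of the sets
$$
E_N=\{\et:\ \eqref{system}\text{ is solvable for all }T\ge N\}.
$$
Fix $N$. By the hypothesis, there are arbitrarily large $\by\in\Z^n$ with
\begin{equation}\label{goody}
\|\Theta^\top\by\|\le\frac{\varepsilon}{mT^{1/m}},\qquad\text{where}\quad\frac1T=f\bigl((n|\by|/\varepsilon)^n\bigr).
\end{equation}
Here $g(T)^{1/n}=\varepsilon/(n|\by|)$ by \eqref{dual}, and $T\ge N$ once $\by$ is large. Substituting a solution of \eqref{system} into \eqref{scalar}, we get
\begin{equation}\label{strip}
\|\et\cdot\by\|\le2\varepsilon\qquad\text{for all }\et\in E_N .
\end{equation}

The set $Z=\{\bz\in\R^n:\bz\cdot\by\in\frac12+\Z\}$ is $r$-dense with $r=1/(2|\by|)$, as one sees by varying a coordinate $z_j$ for which $|y_j|=|\by|$. For $\bz\in Z$ and $\et\in E_N$, inequality \eqref{strip} gives
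$$
|\bz-\et|\ge\frac{|(\bz-\et)\cdot\by|}{n|\by|}\ge\frac{1-4\varepsilon}{n}\,r .
$$
By Lemma \ref{holes}, $\mu(E_N)=0$. \qed

\subsection{Proof of Theorem \ref{asymptotic}(b)}

The complement of $\App[g]$ is the union, over large integers $N$, of the sets
$$
E_N=\{\et:\ \|\Theta\bq-\et\|^n>g(|\bq|^m)\text{ whenever }|\bq|\ge N\}.
$$
Fix $N$. By the hypothesis, Lemma \ref{transference} applies for arbitrarily large $Y$ with $Q=f(Y^n/\varepsilon)^{-1/m}$. So $Z_Q$ is $r$-dense with $r=c/Y$. Once $Q\ge3N$, the definition of $E_N$ and \eqref{dual} show that the distance from $Z_Q$ to $E_N$ is at least
$$
g(Q^m)^{1/n}=\frac{\varepsilon^{1/n}}{Y}=\frac{\varepsilon^{1/n}}{c}\,r .
$$
By Lemma \ref{holes}, $\mu(E_N)=0$. \qed

\subsection{Proof of Theorem \ref{asymptotic}(c)}

If $\Theta^\top\by\in\Z^m$ for some nonzero $\by\in\Z^n$, then by \eqref{scalar} the set $\App[g]$ lies in the null set $\{\et:\et\cdot\by\in\Z\}$. So assume that the sequence $\by_\nu$ is infinite.

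Let $\et\in\App[g]$, and take a large $\bq$ with $\|\Theta\bq-\et\|^n\le g(T)$, where $T=|\bq|^m$. The function $U\lambda(U)^{-n/m}$ is continuous and increases to infinity, so we can define $U$ and $\nu$ by
$$
U\lambda(U)^{-n/m}=\frac1{g(T)},\qquad Y_\nu^n\le U<Y_{\nu+1}^n .
$$
Both tend to infinity with $|\bq|$. By \eqref{dual} we have $\tilde f(U)=\lambda(U)/T$. By \eqref{best} and the hypothesis, $\|\Theta^\top\by_\nu\|^m\le\tilde f(U)$. Hence
$$
|\bq|\,\|\Theta^\top\by_\nu\|\le\lambda(U)^{1/m},\qquad
Y_\nu\|\Theta\bq-\et\|\le\bigl(Ug(T)\bigr)^{1/n}=\lambda(U)^{1/m}.
$$
Since $\lambda$ is non-increasing, \eqref{scalar} shows that
\begin{equation}\label{bc}
\|\et\cdot\by_\nu\|\le\sigma_\nu:=d\,\lambda(Y_\nu^n)^{1/m}
\end{equation}
for infinitely many $\nu$. In any unit cube, \eqref{bc} defines a set of measure at most $2\sigma_\nu$. As $\sum\sigma_\nu<\infty$, the Borel--Cantelli lemma finishes the proof. \qed

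\subsection{Proof of Proposition \ref{affine}}

Put $\by_\nu'=L^\top\by_\nu$. For $\et=\mathbf a+L\bs$ we have $\et\cdot\by_\nu=\bs\cdot\by_\nu'+\mathbf a\cdot\by_\nu$.

(a) If $\by$ satisfies \eqref{goody} and $Y_\nu\le|\by|<Y_{\nu+1}$, then so does $\by_\nu$, by \eqref{best} and the monotonicity of $f$. Hence \eqref{strip} holds with $\by=\by_\nu$ for infinitely many $\nu$. The last paragraph of Section \ref{uniformproof} now applies in $\R^k$, with
$$
Z=\Bigl\{\bs:\ \bs\cdot\by'_\nu+\mathbf a\cdot\by_\nu\in\tfrac12+\Z\Bigr\},\qquad r=\frac1{2|\by_\nu'|},\qquad\delta=\frac{1-4\varepsilon}k .
$$

(b) Integrate first in the variable $s_j$ corresponding to a coordinate of $\by_\nu'$ of largest modulus. This shows that in any unit cube of $\R^k$ inequality \eqref{bc} defines a set of measure at most $2\sigma_\nu(1+1/|\by_\nu'|)$. These bounds are summable over large $\nu$, so the Borel--Cantelli lemma applies again. \qed

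\end{document}
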